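# The Complexity of Nonemptiness for Alternating Register Automata with Any Control Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Lazić proved that nonemptiness for one-way alternating automata with 1 register is decidable over finite data words and $\Pi^0_1$-complete over infinite ones under weak acceptance, and that a second register raises the complexity to $\Sigma^0_1$ and $\Sigma^1_1$. We extend this to all numbers of registers, all parity conditions and all control graphs. The skeleton of an automaton records its priorities and the registers that each transition overwrites. For every skeleton, nonemptiness is either in PSpace or complete for one of eight classes: ExpSpace, Ackermann, $\Sigma^0_1$, $\Pi^0_1$, level $\omega^\omega$ of the Ershov hierarchy, $\Sigma^0_2$, $\Sigma^1_1$ and $\Sigma^1_2$. Effective conditions on the loops of the skeleton determine which. All lower bounds hold for universal automata.

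## 1. Introduction

### Context

Register automata [Kaminski and Francez 1994] process words whose positions carry data from an infinite set. A datum can be stored and later tested for equality. Demri and Lazić [2009] translated future-time LTL with the freeze quantifier into one-way alternating register automata, and studied the nonemptiness problem of the latter. With 1 register, it is decidable but not primitive recursive over finite words. Over infinite words it is $\Pi^0_1$-complete under weak acceptance, and they remark that Büchi acceptance makes no difference. With 2 registers, the two problems are $\Sigma^0_1$-complete and $\Sigma^1_1$-complete.

The finitary problem for 1 register is now known to be Ackermann-complete [Schnoebelen 2010; Figueira et al. 2011; Schmitz 2016]. Lazić [2011] proved that safety acceptance gives ExpSpace-completeness with 1 register and undecidability with 2. For co-Büchi acceptance he records $\Pi^0_1$-hardness. Other work has weakened the logic in the lower bounds [Figueira and Segoufin 2009], added quantification over data [Figueira 2012], or nested the data [Decker and Thoma 2016; Balasubramanian and Schmidt 2026]. For alternating timed automata with 1 clock, Parys and Walukiewicz [2012] determined which acceptance conditions give decidability.

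Those results fix a number of registers and an acceptance condition, and allow both to be used anywhere in the automaton. They leave open which uses are responsible for the jumps in complexity.

### Contribution

We answer that question for one-way automata. A *skeleton* is a finite graph with priorities, whose edges specify the registers that they overwrite. Theorem 3.1 sorts all skeletons into nine classes according to the complexity of nonemptiness for the automata that follow them. The one-way results of Demri and Lazić and the safety results of Lazić are special cases. We highlight three consequences.

- The two upper bounds for 1 register hold for any number of registers, provided no play can retain for a long time two data stored at different late positions. The $\Pi^0_1$ bound moreover holds for all parity conditions that avoid one nesting of loops. The theorem says exactly which skeletons admit each bound.
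- That nesting of loops makes the problem $\Sigma^1_2$-complete, already with 1 register.
- If a second register is used only by plays that must terminate, the problem can be complete for level $\omega^\omega$ of the Ershov hierarchy. It is then decidable with an oracle for halting, but is not a Boolean combination of $\Sigma^0_1$ sets.

The upper bounds combine the counting of data by sets of locations from Demri and Lazić [2009], downward compatibility [Finkel and Schnoebelen 2001], the breakpoints of Miyano and Hayashi [1984] and the ranks of Kupferman and Vardi [2001]. In the lower bounds, linking adjacent data by 2 registers goes back to Neven et al. [2004]. The budget argument of Theorem 5.3 adapts that of Ouaknine and Worrell [2006], as recast for counters by Demri and Lazić. Theorem 5.5 builds on an idea from undecidability proofs for 1 clock [Abdulla et al. 2008; Lasota and Walukiewicz 2008], where an acceptance condition forbids an infinite drift of clock values. For completeness results at the second analytical level in other models, see Finkel [2009].

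### Organisation

Section 2 contains definitions and the results that we quote. The classification is stated in Section 3 and proved in Sections 4 and 5. Section 6 specialises it to the usual acceptance conditions.

## 2. Preliminaries

### 2.1 Register Automata

A *data word* over a finite alphabet $\Sigma$ is an infinite sequence $\langle a_0,d_0\rangle\langle a_1,d_1\rangle\cdots$ with $a_i\in\Sigma$ and $d_i\in\mathbb N$.

An *automaton* with $n$ registers is a tuple $\mathcal A=\langle\Sigma,Q,q_I,\delta,\rho\rangle$, where $Q$ is a finite set of locations, $q_I\in Q$, and $\rho:Q\to\mathbb N$ gives priorities. For $q\in Q$, $a\in\Sigma$ and $E\subseteq\{1,\ldots,n\}$, the value $\delta(q,a,E)$ is a positive Boolean formula, possibly $\top$ or $\bot$. Its atoms are ${\downarrow_R}\,q'$ with $R\subseteq\{1,\ldots,n\}$ and $q'\in Q$. The automaton is *universal* iff it uses no disjunction, and *Büchi* iff its priorities are 1 and 2.

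A *thread* is a pair $\langle q,v\rangle$ with $v\in\mathbb N^n$. From that thread at position $i$, *move $i$* of the acceptance game is as follows. Player 1 picks a satisfying set of atoms of $\delta(q,a_i,\{r:v_r=d_i\})$, and player 2 picks an atom ${\downarrow_R}\,q'$ from it. The play continues at position $i+1$ in location $q'$, with $d_i$ stored in the registers in $R$. A player who cannot pick loses. Player 1 wins an infinite play iff the largest priority that occurs infinitely often is even. The word is accepted iff player 1 wins from $\langle q_I,0,\ldots,0\rangle$ at position 0.

Parity games are positionally determined [Emerson and Jutla 1991]. A *run* is the finitely branching graph of all pairs of a position and a thread that are reachable under a positional winning strategy of player 1.

The one-way automata of Demri and Lazić take this form once the steps at a single position are composed and undefined registers are recorded in the location. For finite words, add an end marker and make all priorities odd. We use the following theorem of Lazić [2011]: *for automata with 1 register and only even priorities, nonemptiness is in ExpSpace.*

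### 2.2 Configurations

A *configuration* is a finite set of threads. We write $P\to P'$ iff, for some letter and datum, player 1 can pick a set of atoms for each thread in $P$ so that $P'$ consists of the resulting threads. We call $P$ *good* iff, on some data word, player 1 wins from all its threads. Thus $\mathcal A$ is nonempty iff $P_I=\{\langle q_I,0,\ldots,0\rangle\}$ is good.

Let $P\sqsubseteq P'$ mean that some permutation of the data maps $P$ into $P'$. Call a path of configurations *irredundant* iff it has no $P_i\sqsubseteq P_j$ with $i<j$. The following facts are standard.

- **(F1)** Up to permutations, a configuration has finitely many successors. They are computable, and each has at most one new datum.
- **(F2)** If $P\sqsubseteq P_1\to P_1'$, then $P\to P'\sqsubseteq P_1'$ for some $P'$.
- **(F3)** If $P'$ is good, and $P\sqsubseteq P'$ or $P\to P'$, then $P$ is good.
- **(F4)** If $P'$ is reachable from $P$, then an irredundant path leads from $P$ to some $P''\sqsubseteq P'$. Indeed, by (F2), a shortest path to such a $P''$ is irredundant.

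A configuration is *$k$-thin* iff there is a set $F$ of at most $k$ data such that each thread holds at most one datum outside $F$, possibly in several registers. After a permutation, we may take $F=\{0,\ldots,k-1\}$. Replacing the outside datum of a thread by $*$ gives its *pattern*.

Up to permutations, such a configuration is determined by its $*$-free patterns and by the number, for each nonempty set $Y$ of patterns with $*$, of outside data whose set of patterns is $Y$. Hence, for a computable $d$, there is a computable map $\mathrm{con}$ from $\mathbb N^d$ onto the $k$-thin configurations, up to permutations, such that
$$x\le y\quad\text{implies}\quad\mathrm{con}(x)\sqsubseteq\mathrm{con}(y).$$
By Dickson's Lemma, irredundant paths of $k$-thin configurations are finite.

### 2.3 Counter Automata

A *basic* counter automaton has transitions that increment, decrement or zero-test a counter. A general one may also test $c>c'$, or transfer the contents of a set of counters to another counter. Counters start at 0. In a *faulty* run they may increase arbitrarily before each transition, whereas in an *exact* run they do not. An infinite run is *accepting* iff it visits accepting locations infinitely often.

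We use the following bounds for basic automata [Minsky 1967; Demri and Lazić 2009, Theorem 2.9; Schnoebelen 2010].

- For exact runs, reaching a given location is $\Sigma^0_1$-hard, having an infinite run is $\Pi^0_1$-hard, and having an accepting run is $\Sigma^1_1$-hard.
- For faulty runs, reaching a given location is Ackermann-hard, and having an accepting run is $\Pi^0_1$-hard.

### 2.4 Complexity Classes

The class Ackermann consists of the problems decidable in time $\mathrm{Ack}(p(n))$ for some primitive recursive $p$ [Schmitz 2016]. By Figueira et al. [2011], there is a primitive recursive $p$ with the following property. If $x_0,x_1,\ldots\in\mathbb N^d$, the entries of $x_i$ are at most $i+1$, and there are no $i<j$ with $x_i\le x_j$, then the sequence has length at most $\mathrm{Ack}(p(d))$.

A set $X$ is *$\omega^\omega$-c.e.* [Ershov 1968] iff there are computable $f(e,s)\in\{0,1\}$ and $o(e,s)<\omega^\omega$, the latter in Cantor normal form, such that:

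- $\lim_s f(e,s)$ is 1 if $e\in X$ and 0 otherwise;
- $o(e,s+1)\le o(e,s)$, strictly whenever $f(e,s+1)\ne f(e,s)$.

This class lies strictly between the Boolean combinations of $\Sigma^0_1$ sets and $\Delta^0_2$. We need a complete problem for it. The ordinal in the proof is the usual one for Dickson's Lemma; Stephan and Ventsov [2001] used such ordinals to count changes of mind.

**Theorem 2.1.** *The following noninclusion problem is many-one complete for the $\omega^\omega$-c.e. sets: given $d$ and enumerations of two subsets of $\mathbb N^d$ with upward closures $U$ and $U'$, is $U\not\subseteq U'$?*

*Proof.* Let $U_s$ and $U'_s$ be the upward closures after $s$ steps of enumeration, and let $f$ say whether $U_s\not\subseteq U'_s$. Both sequences stabilise by Dickson's Lemma.

A *box* of dimension $m$ is given by fixing $d-m$ coordinates and bounding the others from below. Suppose a box meets the upward closure of $u$. Removing that closure leaves finitely many boxes of dimension $m-1$, obtained by fixing a free coordinate $i$ to a value below $u_i$. Starting from $\mathbb N^d$, we thus maintain the complements of $U_s$ and $U'_s$ as finite unions of boxes. The natural sum of $\omega^{\dim}$ over all those boxes decreases whenever either set grows, so it serves as $o$.

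For hardness, take $f$, $o$ and $e$, and choose $d$ with $o(e,0)<\omega^d$. Let $x_s\in\mathbb N^d$ list the coefficients of $o(e,s)$, so that $x_s\le x_{s'}$ implies $o(e,s)\le o(e,s')$. If $f(e,s)=1$, put $x_s$ into $U$. Otherwise put $x_0,\ldots,x_s$ into $U'$.

If the limit is 0, then $U\subseteq U'$. If it is 1, take the least $s$ from which $f$ is constantly 1. All generators of $U'$ have ordinals above $o(e,s)$, so $x_s\in U\setminus U'$. ∎

## 3. Skeletons

A *skeleton* $S$ with $n$ registers is a finite directed graph, with parallel edges allowed, in which all vertices are reachable from an initial one. Each vertex has a priority. Each edge is labelled by the set of registers that it *stores*, and it *keeps* the others.

An automaton *over* $S$ comes with a map $h$ from locations to vertices that preserves priorities and sends $q_I$ to the initial vertex. Whenever ${\downarrow_R}\,q'$ occurs in $\delta(q,a,E)$, there must be an edge labelled $R$ from $h(q)$ to $h(q')$. Every play thus traces a walk in $S$. Every automaton, without its unreachable locations, is over its own control graph.

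A *loop* is the set of edges of a nonempty closed walk. It is *even* or *odd* according to its largest priority. The edges that an infinite walk takes infinitely often form its *limit loop*. A loop *reaches* another loop, or a walk, iff a possibly empty path leads from it to that loop, or to the start of that walk.

A *hold* is an infinite walk whose first edge is the last one to store some register $r$. A *link* is a hold in which a later edge is the last one to store some register $s$. So a link retains two data that were stored at different positions. We consider these conditions, all of which can be checked effectively.

- $\mathsf{Hold}$, $\mathsf{Link}$, $\mathsf{Odd}$: some loop reaches, respectively, a hold, a link, an odd loop. The last just says that an odd loop exists.
- $\mathsf{Hold}^e$, $\mathsf{Link}^e$, $\mathsf{Odd}^e$: some *even* loop does so.
- $\mathsf{Live}$: both $\mathsf{Hold}^e$ and $\mathsf{Odd}^e$ hold.
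- $\mathsf{Span}$: some loop reaches a link that traverses an even closed walk after its first edge.
- $\mathsf{Nest}$: there are a register $r$ and loops $C_1\subseteq C_2\subseteq C_3$ such that $C_1$ keeps $r$ throughout, $C_2$ is even, and $C_3$ is odd and has an edge that stores $r$.

Note that $\mathsf{Nest}$ implies $\mathsf{Live}$: walk within $C_3$ from a store of $r$ to $C_1$, and start a hold at the last store of $r$ on the way.

**Theorem 3.1.** *For every skeleton $S$, the complexity of nonemptiness for automata over $S$ is given by the first row below whose condition holds. The lower bounds hold already for universal automata.*

| row | condition | nonemptiness |
|---|---|---|
| 1 | $\mathsf{Nest}$ | $\Sigma^1_2$-complete |
| 2 | $\mathsf{Link}^e\wedge\mathsf{Odd}^e$ | $\Sigma^1_1$-complete |
| 3 | $(\mathsf{Link}^e\wedge\mathsf{Odd})\vee(\mathsf{Span}\wedge\mathsf{Live})$ | $\Sigma^0_2$-complete |
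| 4 | $\mathsf{Link}\wedge\mathsf{Live}$ | complete for the $\omega^\omega$-c.e. sets |
| 5 | $\mathsf{Link}^e\vee\mathsf{Live}$ | $\Pi^0_1$-complete |
| 6 | $\mathsf{Link}$ | $\Sigma^0_1$-complete |
| 7 | $\mathsf{Hold}\wedge\mathsf{Odd}$ | Ackermann-complete |
| 8 | $\mathsf{Hold}$ | ExpSpace-complete |
| 9 | otherwise | in PSpace |

*In particular, nonemptiness is decidable iff neither $\mathsf{Link}$ nor $\mathsf{Live}$ holds.*

*Example 3.2.* Let the initial vertex lead to two separate parts. The first is one odd vertex, with self-loops labelled by all subsets of $\{1,2\}$. The second is an even vertex followed by an odd one, with both self-loops and the connecting edge labelled by all subsets of $\{1\}$. Automata over this skeleton combine a 2-register automaton whose plays must terminate with a weak 1-register automaton. The skeleton is in row 4.

## 4. Upper Complexity Bounds

Fix $S$, and let $\ell$ be its number of vertices. Any $\ell$ consecutive moves of a play traverse a closed walk. Repeating that closed walk forever gives the second of the following observations.

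- **(O1)** After $\ell$ moves, a play is at a vertex reached by a loop.
- **(O2)** If, at position $i$, some register was last stored by move $j<i-\ell$, then the part of the play from move $j$ to position $i-\ell$ extends to a hold. If another register was last stored by move $j'$ with $j<j'<i-\ell$, it extends to a link.

A configuration *reaches* whatever is reachable in $S$ from the images of its locations. Taking for $F$ the initial data and the last $\ell$ data read, we obtain from (O2):

- **(O3)** If $P$ has $m$ data and reaches no link, all configurations reachable from $P$ are $(m+\ell)$-thin.

We start with two cases in which goodness has elementary complexity.

**Theorem 4.1.** *Given $\mathcal A$ over $S$ and a configuration $P$, goodness of $P$ is decidable:*

*(a) in polynomial space, if $P$ reaches no hold;*

*(b) in exponential space, if $P$ reaches no link and no odd loop.*

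*Proof.* Let $F$ be the set of data in $P$.

(a) By (O2), every register at position $i$ holds a datum from $F$ or one of $d_{i-\ell},\ldots,d_{i-1}$. The game therefore depends only on the letters, the occurrences of data from $F$, and the equalities between positions at distance at most $\ell$. Any word can be relabelled from left to right, using $F$ and $\ell+1$ further data, so that these are preserved. Over that finite set of data, $\mathcal A$ started from $P$ is an ordinary alternating parity automaton of polynomial size with a fixed number of priorities. Its nonemptiness is in PSpace [Kupferman and Vardi 1998; Miyano and Hayashi 1984].

(b) We reduce in polynomial time to Lazić's theorem. A *code* has two positions for each $i$.

- Position $2i$ has a datum $d_i$ and a letter $\langle a_i,c_i,J_i\rangle$. Here $c_i\in F\cup\{-\}$, and $J_i$ is the set of $j$ with $1\le j\le\min(\ell,i)$ and $d_{i-j}=d_i$.
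- Position $2i+1$ has a dummy letter and, if $i\ge\ell$, the datum $d_{i-\ell}$.

An automaton with 1 register and even priorities checks this format, by storing each $d_i$ and inspecting the next $2\ell+1$ positions. The code denotes the word whose $i$th letter is $a_i$, and whose $i$th datum is $c_i$ if $c_i\in F$ and a copy of $d_i$ outside $F$ otherwise. Up to permutations fixing $F$, every word is denoted by some code.

To simulate a thread of $\mathcal A$, record in the location, for each register, an element of $F$, or an age in $\{1,\ldots,\ell\}$, or the mark "old". By (O2), all old registers of a thread were stored by the same move. So one actual register suffices for their datum. The tests at position $2i$ are answered from $c_i$, $J_i$ and that register. When a register of age $\ell$ is kept, it becomes old, and its datum is loaded at position $2i+1$. All infinite plays from $P$ are winning, so all priorities can be made even. ∎

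Next we show that $\mathsf{Nest}$ is the only obstacle to Büchi acceptance. The ranks of Kupferman and Vardi need runs of bounded width. Our runs have unbounded width, but it suffices to bound the number of disjoint infinite paths in certain subgraphs.

**Theorem 4.2.** *Suppose $\mathsf{Nest}$ fails. From $\mathcal A$ and $P$, one can compute a Büchi automaton $\mathcal A'$ and a configuration $P'$ that is good iff $P$ is. The plays of $\mathcal A'$ project to plays of $\mathcal A$ with the same register contents.*

*Proof.* For odd $p$, let $S_p$ be the union of the loops with largest priority $p$. It splits into vertex-disjoint odd loops, its *components*. A *$p$-move* is a move along an edge of $S_p$. Given a run from $P$, let $G_p$ have the same nodes but only the $p$-moves. No infinite path in $G_p$ has infinitely many nodes of priority $p$.

We claim that from any node $x$, at most $w=|Q|\,\ell^n$ pairwise disjoint infinite paths are reachable in $G_p$. All of them lie over one component $C_3$. A register that $C_3$ never stores has the same value on all of them. Suppose $C_3$ stores $r$. The limit loop $C_2\subseteq C_3$ of each path is even, so no loop inside $C_2$ keeps $r$ throughout. Hence the path eventually stores $r$ within every $\ell$ consecutive moves. For finitely many such paths and all large $i$, register $r$ at position $i$ therefore holds one of $d_{i-\ell},\ldots,d_{i-1}$. The claim follows.

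Let $G^0=G_p$. Obtain $G^{2j+1}$ from $G^{2j}$ by deleting the nodes that reach only finitely many nodes. Obtain $G^{2j+2}$ from $G^{2j+1}$ by deleting the nodes that reach no node of priority $p$, where a node reaches itself. The *$p$-rank* of a node is the last $j$ for which it is in $G^j$.

By König's Lemma, every node of $G^{2j+1}$ starts an infinite path in $G^{2j+1}$. It also reaches a node that is deleted at the next step, since otherwise some path would see $p$ infinitely often. So it reaches an infinite path whose nodes all have rank $2j+1$. By the claim, $G^{2w+1}$ is empty. Thus all ranks are at most $2w$, and:

- $p$-ranks do not increase along $p$-moves;
- nodes of priority $p$ have even $p$-rank;
- every infinite path in $G_p$ eventually has a constant odd $p$-rank.

In $\mathcal A'$, player 1 guesses a $p$-rank for each odd priority $p$, subject to the first two properties. All ranks in $P'$ are $2w$. For each odd $p$, we require infinitely many moves that are not $p$-moves or that lead to an odd $p$-rank. A cyclic counter turns these requirements into one Büchi condition.

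If $P$ is good, the ranks above give a winning strategy from $P'$. Conversely, consider a play of $\mathcal A'$ whose projection has an odd limit loop with largest priority $p$. It eventually makes only $p$-moves, and its $p$-rank stabilises at an even value. So player 1 loses it. ∎

The next result generalises the infinitary part of Theorem 4.4 of Demri and Lazić.

**Theorem 4.3.** *If $\mathsf{Nest}$ fails, goodness of configurations that reach no link is in $\Pi^0_1$.*

*Proof.* Pass to the Büchi automaton of Theorem 4.2. By (O3), all configurations reachable from the given one are $k$-thin for some $k$. Add to the locations a flag, which is set on entering priority 2 and then remains set. Write $P\Rightarrow P'$ iff $P'$ with all flags set is reachable from $P$ with all flags clear.

A configuration is good iff it starts an infinite $\Rightarrow$-sequence. In one direction, König's Lemma splits a run into intervals in each of which every surviving play enters priority 2. In the other, concatenate the words and the choices of player 1.

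The irredundant paths from a flagged configuration form a finite computable tree, by (F1) and thinness. By (F4), we can therefore compute a finite set $\mathrm{Min}(P)$ of $\Rightarrow$-successors of $P$ such that every $\Rightarrow$-successor is above one of them. By (F2), any infinite $\Rightarrow$-sequence yields one that always steps into $\mathrm{Min}$. So goodness amounts to infinity of a computable tree with computable finite branching, which is a $\Pi^0_1$ property. ∎

We can now go through the table.

**Theorem 4.4.** *The upper bounds in Theorem 3.1 hold.*

*Proof.* A *settled* configuration is one whose locations are all mapped to vertices reached by even loops. Each infinite play of a run traverses even closed walks arbitrarily late. By König's Lemma:

> (∗) For every run and position $i$, there is $j>i$ such that every play of the run that gets to position $j$ traverses an even closed walk between positions $i$ and $j$.

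Together with (F3), this gives:

> (∗∗) $\mathcal A$ is nonempty iff some good settled configuration is reachable from $P_I$.

*Row 1.* Nonemptiness says that there are a word and a strategy all of whose plays are winning. That is a $\Sigma^1_2$ statement.

*Row 2.* By Theorem 4.2, we may assume Büchi acceptance. A positional strategy is winning iff it never gets stuck and, for each $i$, there is $j>i$ such that all plays that get to $j$ enter priority 2 between $i$ and $j$. This is arithmetical, so nonemptiness is in $\Sigma^1_1$.

*Row 3.* Here $\mathsf{Link}^e$ or $\mathsf{Odd}^e$ fails. In the first case, goodness of settled configurations is in $\Pi^0_1$ by Theorem 4.3. The same holds in the second: a configuration that reaches no odd loop is good iff it starts arbitrarily long paths, by (F1) and König's Lemma. Now apply (∗∗).

*Row 4.* Here $\mathsf{Nest}$, $\mathsf{Link}^e$ and $\mathsf{Span}$ fail. We claim that every run from $P_I$ contains a settled $(2\ell+1)$-thin configuration.

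Apply (∗) to 0 to get $i_0$, then to $i_0$ to get $i_1$, and let $i=i_1+\ell$. Suppose that some play at position $i$ has two registers last stored by moves $j,j'$ with $\ell\le j<j'<i-\ell$. By (O1) and (O2), a loop reaches a link that follows the play from move $j$ to position $i_1$.

- If $j\ge i_0$, an even loop reaches that link, so $\mathsf{Link}^e$ holds.
- If $j<i_0$, the link traverses the even closed walk between $i_0$ and $i_1$, so $\mathsf{Span}$ holds.

Both are excluded. The claim follows, with $F$ consisting of 0, the first $\ell$ data and the last $\ell$ data.

Let $\mathrm{con}$ parametrise the settled $(2\ell+1)$-thin configurations as in Section 2.2, and put
$$U=\{x: P\sqsubseteq\mathrm{con}(x)\text{ for some }P\text{ reachable from }P_I\},\qquad U'=\{x:\mathrm{con}(x)\text{ is not good}\}.$$
Both sets are upward closed and computably enumerable, the latter by Theorem 4.3. By the claim and (F3), $\mathcal A$ is nonempty iff $U\not\subseteq U'$. Apply Theorem 2.1.

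*Row 5.* If $\mathsf{Link}^e$ holds, then $\mathsf{Odd}$ fails, and the argument for row 3 applies to $P_I$ itself. Otherwise $\mathsf{Live}$ holds and $\mathsf{Link}$ fails. By (O1), Theorem 4.3 then applies to each of the finitely many configurations reachable in exactly $\ell$ steps.

*Row 6.* Both $\mathsf{Link}^e$ and $\mathsf{Live}$ fail. So settled configurations reach no link, and they reach either no hold or no odd loop. Theorem 4.1 decides their goodness, and (∗∗) gives $\Sigma^0_1$.

*Row 7.* Now $\mathsf{Link}$ fails too. By (O1) and (O3), all reachable configurations are $(2\ell+1)$-thin. By (F3) and (F4), it suffices in (∗∗) to consider irredundant paths. The $i$th configuration on such a path has at most $i+1$ data, so its length has the Ackermannian bound of Section 2.4. Search those paths, and test their settled endpoints by Theorem 4.1.

*Rows 8 and 9.* Guess the configuration after $\ell$ steps. It has polynomial size. By (O1), Theorem 4.1(b) applies to it in row 8, and Theorem 4.1(a) in row 9. ∎

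## 5. Lower Complexity Bounds

All automata in this section are universal. Automata over $S$ are closed under conjunction, so we can impose requirements one at a time.

### 5.1 Tests

A skeleton may force stores and delays at inconvenient moments. We absorb them by slowing down the word.

Each construction uses boundedly many paths and closed walks of $S$, holds and links being taken eventually periodic. Let $N$ be a common multiple of the lengths of those closed walks that exceeds twice the total length of everything used. Let $t\ge 2N$. *Block $j$* consists of the $N$ positions that end with $p_j=t+jN$.

The *sample* of a word consists of its positions $p_0,p_1,\ldots$. A *padding* of $\sigma$ repeats position $j$ of $\sigma$ throughout block $j$. Our threads follow prescribed walks, count positions modulo $N$, and inspect only the positions $p_j$. They can thus run finite automata on the sample. An automaton *enforces* a property iff the sample of every word it accepts has that property.

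A *test* is a deterministic finite automaton with sinks "pass" and "fail".

- A *0-test* reads the letters of a word.
- A *1-test* is launched once for each position $j$. It reads the letters, is told when it is at $j$, and from then on also sees whether the current datum equals $d_j$.
- A *2-test* moreover sees, from position $j+1$ on, whether the current datum equals $d_{j+1}$.

A word satisfies a test iff no copy fails. We may designate *stop letters*. After the first of them, 0-tests end and no more copies are launched.

**Theorem 5.1.** *(a) If a loop $C$ reaches a hold, then 0-tests and 1-tests can be enforced. If it reaches a link, so can 2-tests, for a suitable $t$. Paddings of $\sigma$ are accepted provided that $\sigma$ satisfies the tests, all launched copies pass, and either $C$ is even or $\sigma$ contains a stop letter.*

*(b) Under $\mathsf{Odd}$, one can enforce that a designated letter occurs. Under $\mathsf{Odd}^e$, one can enforce that designated letters occur infinitely often. Paddings of words with the property are accepted.*

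*Proof.* (a) A *launcher* walks to $C$ and goes round it until a stop letter. Copies of it run the 0-tests and the common initial parts of the other tests.

Early in each block $j$, the launcher sends a thread to the hold. That thread stores $r$ inside the block and keeps it from then on. At $p_j$, it rejects unless $r$ equals the current datum. It then continues as the copy launched for $j$, terminating on "pass" and rejecting on "fail".

For 2-tests, choose $t$ modulo the length of $C$ so that a thread sent to the link takes its first edge exactly at $p_j$. The store of $s$ then falls in block $j+1$ and is checked at $p_{j+1}$ in the same way. On a padding these checks succeed, and the only infinite plays are those that stay on $C$.

(b) A thread goes round an odd loop until it samples a designated letter. For the second statement, a launcher on an even loop sends out such a thread in every block. ∎

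The construction takes polynomial time.

### 5.2 Rounds

A *round* is a header letter followed by a nonempty list of *cells*. The letter of a cell is a pair of an *old* and a *new* content from a finite set. An *encoding* is an infinite sequence of rounds, or a finite one followed by repetitions of a stop letter $\dashv$. We require:

1. the cells of a round have distinct data;
2. if a cell has datum $d$ and new content $\gamma$, then the next round, if any, has a cell with datum $d$ and old content $\gamma$.

A round is *rigid* iff moreover:

3. the next round, if any, lists the same data in the same order, followed by exactly one further cell, whose old content is 0.

Conditions (1) and (2) are 1-tests. Condition (3) is given by 1-tests for the first and last cells, and a 2-test saying that adjacent cells remain adjacent. All these copies end by the end of the next round. The tests for (3) also force the next round to be finite. In the absence of (3), finiteness will follow from the occurrence of $\dashv$ or of infinitely many headers.

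For a counter automaton, let the contents be its counters and 0, and the headers its transitions. A 0-test checks that the headers form a path from the initial location and that each round performs its instruction:

- an increment of $c$ has one cell $\langle 0,c\rangle$, and a decrement has one cell $\langle c,0\rangle$;
- a transfer to $c$ gives new content $c$ to all cells of the transferred counters;
- a zero test of $c$ has no cell with content $c$;
- in a test $c>c'$, the cells with those contents spell a word in $(cc')^*c^+$;
- all remaining cells have equal old and new contents.

Counting the cells of round $k$ by old and new contents gives valuations $v_k$ and $v'_k$, related by the instruction. Conditions (1) and (2) give $v'_k\le v_{k+1}$, with equality if round $k$ is rigid. So an encoding describes a faulty run. The run is exact as long as the rounds are rigid, provided the first round is a single cell with old content 0.

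Conversely, every faulty run has an encoding. At each round, retain all cells, add fresh ones for the errors and one with content 0, and reorder the cells if a comparison needs it. Exact runs of basic automata have encodings with rigid rounds.

These encodings already settle most of the table.

**Theorem 5.2.** *The lower bounds hold in rows 2 and 5–8, and in row 3 under $\mathsf{Link}^e\wedge\mathsf{Odd}$.*

*Proof.* We use Theorem 5.1 and the problems from Section 2.3.

Under $\mathsf{Link}^e$, we can enforce an infinite exact run, which is $\Pi^0_1$-hard. With $\mathsf{Odd}^e$ we can make it accepting, which is $\Sigma^1_1$-hard.

With $\mathsf{Link}^e\wedge\mathsf{Odd}$, we can require an infinite exact run that takes a marked transition. Let the counter automaton guess $m$, take that transition, and simulate a given machine on $m$, getting stuck if it halts. Whether a machine diverges on some input is $\Sigma^0_2$-complete.

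Under $\mathsf{Live}$, we can enforce an accepting faulty run, which is $\Pi^0_1$-hard. In rows 6 and 7 there is an odd loop, so we can require $\dashv$ to occur after a transition into a given location. The finite run is exact in row 6 and faulty in row 7, giving $\Sigma^0_1$-hardness and Ackermann-hardness.

In row 8, all loops are even. We reduce from divergence of a deterministic Turing machine on $2^m$ tape cells. The old contents of a round are a configuration, the new contents are its successor, and each cell is followed by its $m$-bit address. Polynomially many 0-tests, one of them for each bit, check this format, the initial configuration, and that addresses run from 0 to $2^m-1$.

For each $k\le m$, a 1-test remembers the new content of a cell and its $k$th address bit. It finds the first cell with the same datum in the next round, and checks the old content and the $k$th bit there. The $m$ tests find the same cell, so contents are copied to the same address. Conversely, a divergent computation is encoded by using addresses as data. ∎

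### 5.3 Verifying with Faulty Counters

For rows 3 and 4, we need a faulty automaton that compares an input with all members of an enumerable set.

Let $\mathcal M$ be a deterministic basic counter automaton that runs forever and enumerates $W\subseteq\mathbb N^d$. The members of $W$ are the values of its counters $u_1,\ldots,u_d$ at visits to an output location. The *verifier* has the counters of $\mathcal M$, input counters $x_1,\ldots,x_d$ that it never changes, and counters $B$, $T$ and $K$. It repeats the following.

> (i) Transfer $T$ and all counters of $\mathcal M$ to $B$.
>
> (ii) If $B=0$, transfer $K$ to $B$, increment $B$, and visit the accepting location.
>
> (iii) Otherwise, move one unit from $B$ to $K$, and simulate $\mathcal M$ from its initial location until $B=0$.

Each simulated step moves one unit out of $B$. It goes to the counter concerned if the step is an increment, and to $T$ otherwise. A unit removed by a decrement also goes to $T$.

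At each output, the verifier must pass a comparison, or else it is stuck. In the *monotone* version, it requires $u_i>x_i$ for some $i$. In the *equality* version, $d=1$ and it requires $u_1>x_1$ or $x_1>u_1$.

**Theorem 5.3.** *If every $u\in W$ passes the comparison with $x$, the verifier has an exact accepting run from input $x$. In any accepting faulty run, every $u\in W$ passes the comparison with the values that the input counters have at some moment.*

*Proof.* The first statement is immediate. For the second, let $b_j$ be the value of $B$ just after the $j$th execution of (i). If (ii) follows, then $b_j=0$. If (iii) follows, then $b_{j+1}=b_j-1+e_j$, where $e_j$ is the total error on $B$, $T$ and the counters of $\mathcal M$ in the meantime.

Consider a stretch between two executions of (ii) that begins with $b_j=b$. The values fall to 0 by steps of at most 1. So for each $1\le c\le b$, there is $j$ with $b_j=c$ and $b_{j+1}=c-1$. Then $e_j=0$, and the first $c-1$ steps of $\mathcal M$ are simulated exactly.

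The stretch increments $K$ at least $b$ times, so the next one begins with at least $b+1$. Hence arbitrarily long prefixes of the computation of $\mathcal M$ are simulated exactly. ∎

**Theorem 5.4.** *The lower bounds hold in row 4, and in row 3 under $\mathsf{Span}\wedge\mathsf{Live}$.*

*Proof.* In both cases, $\mathsf{Live}$ lets us enforce an accepting faulty run.

*Row 4.* Take an instance of the noninclusion problem. Let the first part of a counter automaton enumerate generators of $U$, and stop nondeterministically with one of them in $x$. Let the second part be the monotone verifier for the generators of $U'$.

Use the link to make the rounds of the first part rigid, starting from a single cell with old content 0. For its launcher, the headers of the second part are stop letters, so its loop need not be even.

If $U\not\subseteq U'$, some generator of $U$ is outside $U'$, and the resulting exact run is accepted. Conversely, in an accepted encoding the first part produces a generator $v$ of $U$, and the input counters stay above $v$. By Theorem 5.3, no generator of $U'$ is below $v$. So $U\not\subseteq U'$, and Theorem 2.1 applies.

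*Row 3.* We use the equality verifier, and call the cells of its input counter *input cells*. Let the first round have a header of its own, and require it to contain $m\ge1$ input cells, all adjacent. Suppose we can enforce that all rounds have the same sequence of data in their input cells. Then the input stays equal to $m$. By Theorem 5.3, nonemptiness says that some $m\ge1$ is outside $W$, which is $\Sigma^0_2$-hard.

Two 1-tests ensure that the first and last input cells of a round remain first and last. It remains to preserve the successor relation among input cells. Take a link as in $\mathsf{Span}$, with registers $r$ and $s$. Its launcher stops at the second header. There are two cases.

*The even closed walk comes after the last store of $s$.* It then keeps both registers. As for a 2-test, load $r$ and $s$ with the data $y,y'$ of any two adjacent input cells of the first round. The thread goes round the even closed walk forever. In every round, it checks that the next input cell after the one with datum $y$ exists and has datum $y'$.

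*The even closed walk starts before the last store of $s$.* It keeps $r$, and from it the link continues to that store while keeping $r$. For each input cell of the first round, load its datum $y$ into $r$ as for a 1-test, and go round the even closed walk forever.

This thread acts as a launcher. In every later block, it sends a thread along the rest of the link, which loads the block's datum $y'$ into $s$, checked at the sample position as before. Suppose the block is the next input cell after $y$ in its round. The sent thread then checks that $y'$ is also next after $y$ in the following round, and terminates. Otherwise it terminates at once.

In both cases, induction on rounds shows that the sequence of input data never changes. Conversely, an exact run has an encoding that never reorders input cells. On its paddings, every infinite play stays on an even loop. ∎

### 5.4 Nested Loops

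Under $\mathsf{Nest}$, there may be no link with which to preserve the order of cells. We show that an order can nevertheless be forced to emerge in the limit.

**Theorem 5.5.** *The lower bound in row 1 holds.*

*Proof.* Let $X$ be $\Sigma^1_2$. By the normal form theorem [Rogers 1967], there is a decidable $R$ such that
$$e\in X\iff\exists\alpha\in2^\omega\ \forall\beta\in\mathbb N^\omega\ \exists j\ R(e,\alpha{\upharpoonright}j,\beta{\upharpoonright}j).$$
Let $G_\alpha$ be the tree of finite sequences $u$ such that $R(e,\alpha{\upharpoonright}j,u{\upharpoonright}j)$ fails for all $j\le|u|$. Code its nodes by natural numbers, and direct its edges away from the root. Then $e\in X$ iff some $G_\alpha$ has no infinite path.

From $e$, compute a deterministic Turing machine $\mathcal M$ whose tape cell $j$ holds the read-only bit $\alpha(j)$ and an initially blank work symbol. The machine starts on cell 0, runs forever, and visits every cell. It lists the edges of $G_\alpha$ by entering two special states alternately: for an edge $\langle y,z\rangle$, it enters $\mathtt{src}$ on cell $y$ and then $\mathtt{tgt}$ on cell $z$.

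*The encoding.* The content of a cell is a bit, a work symbol, and possibly a state. Besides (1) and (2), we require:

4. The old contents of each round form a configuration with exactly one head. If the head is not on the last cell, the new contents form the successor configuration. Otherwise the header marks the round as *final*, and the new contents form the initial configuration with the same bits.
5. There are infinitely many final rounds. No datum of a cell in a final round occurs in the last cell of the next round.
6. There is no infinite sequence of cells $c_0,c_1,\ldots$ in strictly increasing rounds such that, for each $m$, the datum of $c_m$ occurs in no cell of the round of $c_{m+1}$ up to and including $c_{m+1}$.
7. There is no infinite increasing sequence of $\mathtt{tgt}$ cells $c_0,c_1,\ldots$ such that, for each $m$, the last cell before $c_{m+1}$ with a special state is a $\mathtt{src}$ cell that comes after $c_m$ and has its datum.

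The states in (7) are those of the old contents.

*If $e\in X$, an encoding exists.* Take a suitable $\alpha$. For $k=2,3,\ldots$, run $\mathcal M$ on $k$ cells until the head gets to the last one. Give cell $j$ the datum $j$, and headers the datum 0. Conditions (1), (2), (4) and (5) hold.

Along a sequence as in (6), the data would strictly decrease. In (7), the $\mathtt{src}$ cell and $c_{m+1}$ belong to the same simulation, because each simulation enters $\mathtt{src}$ before $\mathtt{tgt}$. So the data would form an infinite path in $G_\alpha$. Note also that every datum of this word occurs infinitely often.

*If an encoding exists, then $e\in X$.* By (1), (2) and (5), the lengths of the rounds tend to infinity.

We show by induction on $j$ that the datum of cell $j$ is eventually the same in all rounds. Suppose that cells $0,\ldots,j-1$ have stabilised, but cell $j$ changes its datum infinitely often. Choose later and later rounds such that any two consecutive choices have different data in cell $j$. By (1), those data also differ from the stable data to their left. The chosen cells violate (6).

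Let $y_j$ be the limit datum of cell $j$. By (2) and (4), its bit also stabilises, to some $\alpha(j)$.

Fix $m$, and take any final round from which on the first $m+2$ cells exist and are stable. By (1), (2) and (4), the following rounds show on those cells the configurations of $\mathcal M$ on $\alpha$ at times $0,\ldots,m$. Indeed, the head stays within the first $m+1$ cells, so none of those rounds is final.

Hence every edge $\langle j,j'\rangle$ of $G_\alpha$ appears arbitrarily late as a $\mathtt{src}$ cell with datum $y_j$ whose next special cell is a $\mathtt{tgt}$ cell with datum $y_{j'}$. An infinite path in $G_\alpha$ would violate (7), so $e\in X$.

*The automaton.* Since $\mathsf{Nest}$ implies $\mathsf{Live}$, Theorem 5.1 handles (1), (2), (4) and (5). For (6) and (7), we use *chain threads*. Such a thread holds the datum of $c_m$, branches universally over the candidates for $c_{m+1}$, and *advances* by storing the candidate's datum. In both conditions, candidates are recognised by a finite automaton that compares data with the one held. A violation is a play that advances infinitely often.

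To implement chain threads over $S$, write each position of the encoding twice. A 1-test enforces this, and the other tests ignore the second copies. Take $r$ and $C_1\subseteq C_2\subseteq C_3$ from $\mathsf{Nest}$. Bring a thread to a vertex of $C_1$ at the start of block 0. Let $\pi_1,\pi_2,\pi_3$ be closed walks of length $N$ at that vertex which use exactly the edges of $C_1,C_2,C_3$.

In the first block of each pair, a chain thread follows $\pi_1$ and compares $r$ with the sample. In the second block, it follows:

- $\pi_3$, if it advances;
- $\pi_2$, if it does not advance and the comparison showed equality;
- $\pi_1$ otherwise.

If the walk stores $r$, but not on its last edge, the thread rejects unless $r$ equals the sample at the end of the block. Thus $r$ changes only when the thread advances, and it then receives the intended datum. Chain threads are started along $\pi_3$ by a launcher that follows $\pi_2$ forever.

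A play that advances infinitely often has the odd limit loop $C_3$, so (6) and (7) are enforced. On a padding of the encoding built above, every infinite play of a chain thread eventually stops advancing and sees its datum infinitely often. Its limit loop is then the even loop $C_2$. So the automaton is nonempty iff $e\in X$. ∎

Theorems 4.4, 5.2, 5.4 and 5.5 together prove Theorem 3.1.

## 6. Conclusion

The usual acceptance conditions correspond to skeletons in which every edge is present with every label. Theorem 3.1 then gives the following table, in which all entries are completeness results.

| acceptance | 1 register | 2 or more registers |
|---|---|---|
| finite words | Ackermann | $\Sigma^0_1$ |
| safety | ExpSpace | $\Pi^0_1$ |
| odd priority first, then even forever | Ackermann | $\Sigma^0_2$ |
| weak, or Büchi | $\Pi^0_1$ | $\Sigma^1_1$ |
| co-Büchi, or parity | $\Sigma^1_2$ | $\Sigma^1_2$ |

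The first and fourth lines contain the one-way results of Demri and Lazić, and the second those of Lazić. The level $\omega^\omega$ is absent from this table: it arises when registers and priorities are restricted jointly, as in Example 3.2. Since the lower bounds hold for universal automata, duality also classifies universality for nondeterministic automata over every skeleton.

We have not classified two-way skeletons, which correspond to past-time operators. Nor have we subdivided row 9, which includes trivial skeletons.
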